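\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\F{\mathcal F}
\newcommand\hil{\mathcal H}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\PP{\mathcal P}
\newcommand\Q{\mathcal Q}
\newcommand\T{\mathcal T}
\newcommand\bh{\mathcal B(\mathcal H)}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\hs{{\rm HS}}

\begin{document}

\title[WEP without Matrix Amplification]{The Weak Expectation Property without Matrix Amplification, and a Gap Theorem for Injectivity}
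\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farenick, Kavruk and Paulsen characterised the weak expectation property (WEP) of a unital C$^*$-algebra $\A$ by a $3\times3$ completion problem posed over every $M_p(\A)$, and asked whether $p=1$ is enough. Using the recently announced solution of the generator problem, we show that it is. The same holds for the characterisations of WEP by decomposable maps on $\ell^\infty_3$ and by tight Riesz interpolation. We then decide, without the generator theorem, whether approximate solvability suffices. For von Neumann algebras it does: injectivity follows once all pairs of free joint numerical radius below $0.499$, rather than $1/2$, can be completed. For C$^*$-algebras no threshold below $1/2$ works, even if any fixed number of variables and matrix levels is allowed.
\end{abstract}

\maketitle

\section{INTRODUCTION}

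Write $w(X)=\sup\{|\langle X\xi,\xi\rangle|:\|\xi\|=1\}$ for the numerical radius of $X\in\bh$. Ando \cite{ando} described the condition $w(X)\le1/2$ by a positive $2\times2$ matrix completion. Farenick, Kavruk and Paulsen \cite{FKP} extended his theorem to the \emph{free joint numerical radius}
\[
w(X_1,\dots,X_n)\,=\,\sup\,w(X_1\otimes U_1+\cdots+X_n\otimes U_n),
\]
the supremum being over all tuples of unitaries. Call an operator \emph{strictly positive} if it is positive and invertible.

\begin{definition}
An \emph{Ando completion} of $(X_1,\dots,X_n)$ is a tuple $(A_1,\dots,A_{n+1})$ with sum $I$ that makes the following matrix strictly positive:
\begin{equation}\label{tri}
\begin{bmatrix}
A_1&X_1&&0\\ X_1^*&A_2&\ddots&\\ &\ddots&\ddots&X_n\\ 0&&X_n^*&A_{n+1}
\end{bmatrix}.
\end{equation}
\end{definition}

By \cite[Theorem 3.4]{FKP}, an Ando completion exists in $\bh$ exactly when $w(X_1,\dots,X_n)<1/2$. The main result of that paper, \cite[Theorem 6.1]{FKP}, states that a unital C$^*$-algebra $\A\subset\bh$ has the weak expectation property (WEP) if and only if, for every $p$, each pair in $M_p(\A)$ with an Ando completion in $M_p(\bh)$ has one in $M_p(\A)$. The authors ask whether $p=1$ suffices. Our first result answers their question.

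\begin{theorem}\label{main}
The following statements are equivalent for a unital C$^*$-subalgebra $\A\subset\bh$:
\begin{enumerate}
\item $\A$ has WEP;
\item every pair $X_1,X_2\in\A$ with an Ando completion in $\bh$ has an Ando completion in $\A$;
\item $\|T\|_{\rm dec}=\|T\|_{\rm cb}$ for every linear map $T:\ell^\infty_3\to\A$;
\item if $X_1,X_2,Y_1,Y_2,Y_3\in\A$ are hermitian and some $Z\in\bh$ makes all $Z-X_i$ and $Y_j-Z$ strictly positive, then some $Z\in\A$ does.
\end{enumerate}
\end{theorem}

When imposed on every $M_p(\A)$, conditions (3) and (4) characterise WEP by results of Junge and Le Merdy \cite{JLM} and of Kavruk \cite{kavruk}. Haagerup characterised WEP by (3) with all $\ell^\infty_n$ in place of $\ell^\infty_3$; see \cite[Chapter 23]{pisierbook}. The closest earlier result is due to Okayasu \cite{okayasu}, who solved a problem of Haagerup \cite{haagerup} by proving that a von Neumann algebra satisfying (3) is injective. Our proof of Theorem \ref{main} develops Pisier's observation \cite[Remark 23.4]{pisierbook} that the same conclusion holds when there is a cyclic vector and the commutant is generated by two unitaries. It relies on the solution of the generator problem in the preprint \cite{openai}, which is used only in Section \ref{s:wep}.

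Most of this paper concerns a finer question. If the completion problem fails in $\A$, must it fail by a definite amount?

For von Neumann algebras the answer is yes (Theorem \ref{gap}). A von Neumann algebra $\M$ is injective as soon as every pair in $\M$ with $w(X_1,X_2)<0.499$ has an Ando completion in $\M$. It is also injective as soon as $\|T\|_{\rm dec}\le1.0004\,\|T\|_{\rm cb}$ for all $T:\ell^\infty_3\to\M$, which strengthens Okayasu's theorem. With $n$ variables the discrepancy in a non-injective algebra is at least $n^{1/4-o(1)}$. Behind these statements is the fact that every non-injective II$_1$-factor contains two unitaries with a universal spectral gap.

For C$^*$-algebras the answer is no (Theorem \ref{nogap}). Given $n$, $p$ and $\varepsilon>0$, there is a separable $\A$ without WEP such that every $n$-tuple in $M_p(\A)$ with $w<1/2-\varepsilon$ has an Ando completion in $M_p(\A)$. Thus the threshold $1/2$ implicit in Theorem \ref{main}(2) cannot be lowered at all.

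We do not determine the best threshold for von Neumann algebras. Section \ref{s:size} shows that it lies between $\sqrt3/4$ and $0.499$.

\section{COMPLETION PROBLEMS}

C$^*$-algebras and their inclusions are unital unless we say otherwise, and ucp means unital completely positive. Recall that $\A\subset\bh$ has WEP if some ucp map $\bh\to\A^{**}$ fixes $\A$.

For $x=(x_1,\dots,x_n)\in\A^n$ let
\[
w_\A(x)=\tfrac12\inf\|a_1+\cdots+a_{n+1}\|,
\]
where the infimum is over diagonals from $\A$ that make \eqref{tri} positive. Then $x$ has an Ando completion in $\A$ if and only if $w_\A(x)<1/2$, and so $w_{\bh}=w$. Similarly, let
\[
d_\A(x)=\inf\left\{\max\Big(\big\|\textstyle\sum_j a_j\big\|,\big\|\sum_j b_j\big\|\Big):\ a_j,b_j\in\A,\ \begin{bmatrix}a_j&x_j\\x_j^*&b_j\end{bmatrix}\ge0\right\}.
\]
This is the decomposable norm of the map $\ell^\infty_n\to\A$, $e_j\mapsto x_j$. By \cite{haagerup}, $d_{\bh}(x)$ is the completely bounded norm of that map, namely $d(x)=\sup\|\sum_j x_j\otimes U_j\|$, the supremum being over unitaries.

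We let $\nu$ stand for either $w$ or $d$. The function $\nu_\A$ is a norm on $\A^n$, it decreases under completely positive contractions, and on a direct sum it is the maximum over the summands. Moreover,
\begin{equation}\label{trivial}
\tfrac12\max_j\|x_j\|\,\le\,\nu_\A(x)\,\le\,\sum_j\|x_j\|.
\end{equation}

A \emph{completion problem} is an operator system $\T\subset M_k$ together with a selfadjoint subspace $\J\subset\T$. Let $\A\subset\B$. A hermitian $t\in\A\otimes\T$ is \emph{solvable in $\B$} if $t+\B\otimes\J$ contains a strictly positive element. We say that $\A$ is \emph{closed in $\B$} for the problem if every $t$ that is solvable in $\B$ is solvable in $\A$. We need three examples.
\begin{enumerate}
\item[(W)] $\T$ consists of the tridiagonal matrices in $M_{n+1}$, and $\J$ of the diagonal matrices of trace zero.
\item[(D)] $\T$ is the direct sum of $n$ copies of $M_2$, and $\J$ consists of the elements $\bigoplus_j{\rm diag}(\alpha_j,\beta_j)$ with $\sum\alpha_j=\sum\beta_j=0$.
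\item[(R)] $\T=\mathbb C^5$ and $\J=\mathbb C(1,1,-1,-1,-1)$.
\end{enumerate}
In (W), the diagonal entries of a solvable $t$ have a strictly positive sum $s\in\A$, and conjugation by $s^{-1/2}$ reduces to the case $s=1$. Hence $\A$ is closed in $\B$ for (W) if and only if $w_\A=w_\B$ on $\A^n$. Normalising the two diagonal sums in (D) in the same way shows that closedness for (D) means $d_\A=d_\B$ on $\A^n$. Closedness for (R) is statement (4) of Theorem \ref{main} with $\B$ in place of $\bh$.

\begin{lemma}\label{bidual}
For every completion problem, $\A$ is closed in $\A^{**}$, and hence in every $\B$ that admits a ucp map $\B\to\A^{**}$ fixing $\A$. In particular $\nu_\A=\nu_{\A^{**}}$ on $\A^n$, and $\nu_\A=\nu$ if $\A$ has WEP.
\end{lemma}

\begin{proof}
Suppose that $t$ is not solvable in $\A$. The Hahn--Banach theorem gives a nonzero positive functional $f$ on $M_k(\A)$ that vanishes on $\A\otimes\J$ and has $f(t)\le0$. Its normal extension shows that $t$ is not solvable in $\A^{**}$.
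\end{proof}

\begin{lemma}\label{extension}
Let $\A$ be closed in $\B$ for $(\T,\J)$, and let $\pi:\A\to\bh$ be a cyclic representation. Let $\gamma:M_k\to\pi(\A)'$ be a completely positive map that vanishes on $\J$. Then there is a completely positive map $\Psi:\B\otimes M_k\to\bh$ that vanishes on $\B\otimes\J$ and satisfies $\Psi(a\otimes t)=\pi(a)\gamma(t)$ for $a\in\A$, $t\in\T$.
\end{lemma}

\begin{proof}
Let $\xi$ be a cyclic vector. The functional $f(a\otimes t)=\langle\pi(a)\gamma(t)\xi,\xi\rangle$ is positive on $\A\otimes M_k$ and vanishes on $\A\otimes\J=(\A\otimes\T)\cap(\B\otimes\J)$. We may therefore define $g(t+j)=f(t)$ for $t\in\A\otimes\T$ and $j\in\B\otimes\J$.

Suppose that $t+j\ge0$, where we may take $t$ and $j$ hermitian. For $\varepsilon>0$ the element $t+\varepsilon1$ is solvable in $\B$, hence in $\A$, and so $f(t)+\varepsilon f(1)\ge0$. Thus $g$ is positive, and it extends to a positive functional on $\B\otimes M_k$.

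Let $(\rho,\eta)$ be the GNS representation of this extension. The formula $V\pi(a)\xi=\rho(a\otimes1)\eta$ defines an operator of norm at most $\|\gamma(1)\|^{1/2}$. The map $\Psi=V^*\rho(\cdot)V$ satisfies
\[
\langle\Psi(b\otimes t)\pi(a)\xi,\pi(c)\xi\rangle=g(c^*ba\otimes t),
\]
which gives both assertions.
\end{proof}

\section{WEP WITHOUT MATRIX AMPLIFICATION}\label{s:wep}

We use the following theorem. The case of II$_1$-factors is the main result of \cite{openai}, and the reduction to that case is in \cite{willig}.

\begin{theorem}[\cite{openai}]\label{generator}
Every von Neumann algebra with separable predual is generated by two hermitian elements.
\end{theorem}

Theorem \ref{main} is the case $\B=\bh$ of the next result.

\begin{theorem}\label{relative}
The following statements are equivalent for C$^*$-algebras $\A\subset\B$:
\begin{enumerate}
\item there is a ucp map $\B\to\A^{**}$ that fixes $\A$;
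\item $w_\A=w_\B$ on $\A^2$;
\item $d_\A=d_\B$ on $\A^3$;
\item $\A$ is closed in $\B$ for {\rm(R)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{bidual}, (1) implies the other statements. Assume one of (2), (3), (4).

The algebra $\A^{**}$ is a direct product of algebras $\pi(\A)''$, where $\pi$ is cyclic and $\pi(\A)''$ either is of type I or has no type I summand. It suffices to extend each such $\pi$ to a ucp map $\B\to\pi(\A)''$. Algebras of type I are injective, so we consider the second case. It is then enough to find, for each finite set $F\subset\pi(\A)'$, a ucp extension $\Phi:\B\to\bh$ of $\pi$ whose range commutes with $F$. Indeed, a point-weak$^*$ cluster point of these maps takes its values in $\pi(\A)''$.

The commutant $\pi(\A)'$ has no type I summand, so it has the form $M_3(\Q)$. It also has a faithful normal state. Hence $F\subset M_3(\Q_0)$, where $\Q_0\subset\Q$ is finitely generated and so has separable predual. By Theorem \ref{generator}, $\Q_0$ has generators $h_1,h_2$ with $\frac14\le h_i\le\frac13$. Put $h_3=1-h_1-h_2$, and consider the projections
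\[
p_1=[h_i^{1/2}h_j^{1/2}]_{i,j},\quad p_2=1-p_1,\quad p_3=e_{11},\quad p_4=e_{22},\quad p_5=e_{33}.
\]
The von Neumann algebra that they generate contains each $h_i\otimes e_{ii}$, hence each $1\otimes e_{ij}$, and so it is $M_3(\Q_0)$. The same algebra is generated by the unitaries $v_1=p_1-p_2$ and $v_2=p_3+{\rm i}p_4-p_5$.

We shall use the following observation. If $v$ is unitary, then
\begin{equation}\label{rigid}
0\le\begin{bmatrix}a&c\\c^*&b\end{bmatrix}\le\begin{bmatrix}1&v\\v^*&1\end{bmatrix}\quad\Longrightarrow\quad av=c=vb,
\end{equation}
because the larger matrix, and hence the smaller, annihilates all vectors $(v\zeta,-\zeta)$. In each case below we choose $\gamma$, take $\Psi$ from Lemma \ref{extension}, and let $b\in\B$ be a positive contraction.

\emph{Case} (2). Put $y_1=1$, $y_2=v_1$, $y_3=v_1v_2$ and $\gamma(e_{ij})=y_i^*y_j$. Then $\Phi(b)=\Psi(b\otimes e_{ii})$ does not depend on $i$, and $\Phi$ is a ucp extension of $\pi$. Applying \eqref{rigid} to the matrix $[\Psi(b\otimes e_{ij})]_{i,j\in\{l,l+1\}}$ shows that $\Phi(b)$ commutes with $v_l$ for $l=1,2$.

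\emph{Case} (3). Put $v_3=1$. Let $\gamma$ be the compression of $M_6$ to $\T$, followed by the map that sends the matrix units $e^l_{11},e^l_{12},e^l_{21},e^l_{22}$ of the $l$th summand to $1,v_l,v_l^*,1$. The ucp extensions $\Phi_i(b)=\Psi(b\otimes e^l_{ii})$ of $\pi$ do not depend on $l$, and \eqref{rigid} gives $\Phi_1(b)v_l=v_l\Phi_2(b)$. Taking $l=3$ yields $\Phi_1=\Phi_2$, and this map has the required property.

\emph{Case} (4). Let $\gamma$ be the compression of $M_5$ to its diagonal, followed by $e_i\mapsto p_i$. Put
\[
\Phi(b)=\Psi(b\otimes(e_1+e_2))=\Psi(b\otimes(e_3+e_4+e_5)).
\]
Since $0\le\Psi(b\otimes e_i)\le p_i$, the operator $\Phi(b)$ commutes with every $p_i$.
\end{proof}

The question about $p=1$ is raised again in \cite[Section 7]{FKP} for ${\rm C}^*(\mathbb F_2)$. This algebra does not have WEP, by Kirchberg's theorem \cite{kirchberg} and the negative solution of the Connes Embedding Problem \cite{mip}.

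\begin{corollary}
There are $x_1,x_2\in{\rm C}^*(\mathbb F_2)$ with $w(x_1,x_2)<1/2$ that have no Ando completion in ${\rm C}^*(\mathbb F_2)$.
\end{corollary}

\section{UNIFORM NON-INJECTIVITY OF FINITE FACTORS}

In this section $\M$ is a II$_1$-factor with separable predual and trace $\tau$. A \emph{corner} is an algebra $f\M f$, where $f$ is a nonzero projection, with its normalised trace. If $\M$ is not injective, then no corner is.

Given a tuple $u=(u_1,\dots,u_m)$ of unitaries in $\M$, we let $\xi$ range over the Hilbert--Schmidt operators on $L^2(\M)$ and put
\[
T_u\xi=\frac1m\sum_iu_i\xi u_i^*,\qquad g(u)=\inf_{\|\xi\|_\hs=1}\frac1m\sum_i\|[u_i,\xi]\|_\hs^2 .
\]
Thus $2-2\|T_u\|\le g(u)\le4$. We aim to find tuples with $\|T_u\|$ small whose length does not depend on $\M$. The following known facts are needed.
\begin{enumerate}
\item[(F1)] There is a $D$ such that, for every $m$, some average of $D$ permutation matrices of size $m$ has norm at most $1/4$ on the orthogonal complement of the constants. This is the existence of expanders; see \cite{HLW}.
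\item[(F2)] Let $w_1,\dots,w_a\in M_k$ be independent Haar unitaries, with $a\ge2$ fixed. The restrictions of the maps $\Ad w_j$ to $L^2(M_k)\ominus\mathbb C$ converge strongly in probability to free Haar unitaries \cite{BC} (see also \cite{hastings}). By the norm computations in \cite{AO,kesten}, with probability tending to one as $k\to\infty$, their average has norm at most $2/\sqrt a$ and
\begin{equation}\label{poincare}
\|z-\tr(z)1\|_2^2\le2\big(\|[w_1,z]\|_2^2+\|[w_2,z]\|_2^2\big)\qquad(z\in M_k).
\end{equation}
The constant in \eqref{poincare} comes from $4-2\sqrt3>1/2$.
\item[(F3)] For Hilbert--Schmidt operators, $\||\alpha|-|\beta|\|_\hs\le\sqrt2\|\alpha-\beta\|_\hs$ \cite{AY}. If $h,h'$ are positive and $e_t,e'_t$ are the spectral projections of $h^2,h'^2$ for $(t,\infty)$, then $\int_0^\infty\|e_t-e_t'\|_\hs^2\,dt\le\|h-h'\|_\hs\|h+h'\|_\hs$ \cite[Section 1.2]{connes}.
\item[(F4)] For a finite set $Y\subset\M$ and $\varepsilon>0$, there is a nonzero projection $q$ with $\|qyq-\tau(y)q\|_2\le\varepsilon\|q\|_2$ for all $y\in Y$ \cite[Appendix A.1]{popa94}. By splitting $q$ and averaging, $\tau(q)$ can be taken arbitrarily small.
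\end{enumerate}

Fix $k_0$ such that a pair satisfying \eqref{poincare} exists for every $k\ge k_0$. Suppose that $M_k$ acts unitally on a Hilbert space, and let $P$ be the projection onto the Hilbert--Schmidt operators that commute with $M_k$. Tensoring \eqref{poincare} with a Hilbert space gives
\begin{equation}\label{poincare2}
\|\xi-P\xi\|_\hs^2\le2\big(\|[w_1,\xi]\|_\hs^2+\|[w_2,\xi]\|_\hs^2\big).
\end{equation}

A \emph{matrix subfactor} is a unital copy $\F\subset\M$ of some $M_k$ with $k\ge k_0$. Let $E_\F$ be the trace-preserving expectation, let $e_\F$ be the projection of $L^2(\M)$ onto $\F$, and put $\xi_\F=e_\F/k$. This is a unit vector, and computing with the matrix units of $\F$ gives
\begin{equation}\label{jones}
\|[x,\xi_\F]\|_\hs^2=2\|x-E_\F(x)\|_2^2\qquad(x\in\M).
\end{equation}

Our first lemma is the derandomised squaring of Rozenman and Vadhan \cite{RV}.

\begin{lemma}\label{amplify}
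There is an absolute constant $C$ with the following property. If $u$ has length $m$ and $g(u)\ge\gamma>0$, then $\M$ contains a tuple $v$ of unitaries, of length at most $m(8/\gamma)^C$, with $\|T_v\|\le1/2$.
\end{lemma}

\begin{proof}
Append $m$ copies of $1$ to $u$. By the parallelogram law and convexity, the new tuple has $\|T\|\le(1-\gamma/4)^{1/2}\le1-\gamma/8$.

Now let $u$ be any tuple with $\rho=\|T_u\|\ge1/2$, and let $\sigma_1,\dots,\sigma_D$ be permutations of its index set as in (F1). Their average $W$ equals $\frac34P_0+\frac14W_0$, where $P_0$ is the projection onto the constants and $\|W_0\|\le1$. Put $v=(u_{\sigma_l(i)}u_i)_{l,i}$. For unit vectors $\xi,\eta$, consider the unit vectors $a=(u_i\xi u_i^*)_i$ and $b=(u_i^*\eta u_i)_i$ in the normalised $\ell^2$-sum. Then
\[
|\langle T_v\xi,\eta\rangle|=|\langle a,Wb\rangle|\le\tfrac34|\langle T_u\xi,T_u^*\eta\rangle|+\tfrac14\le\tfrac34\rho^2+\tfrac14.
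\]
Hence $1-\|T_v\|\ge\frac98(1-\rho)$, while the length has been multiplied by $D$. At most $\log(8/\gamma)/\log(9/8)$ such steps are needed.
\end{proof}

The next lemma is the local step in Popa's proof \cite{popa86} of Connes' theorem, with the constants retained.

\begin{lemma}\label{local}
Let $x_1,\dots,x_m\in\M$, and let $e$ be a finite rank projection on $L^2(\M)$ with $\sum_i\|[x_i,e]\|_\hs^2<\theta\Tr(e)$. Then $\M$ contains a full matrix algebra $\B$, with unit $s\ne0$, and there are $b_i\in\B$ such that
\[
\sum_i\|x_i-(1-s)x_i(1-s)-b_i\|_2^2\le\theta\,\tau(s).
\]
\end{lemma}

\begin{proof}
After a small perturbation, the range of $e$ has an orthonormal basis $y_1,\dots,y_k\in\M$. For $x$ among the $x_i$ and $x_i^*$, write
\[
xy_a=\sum_c\tau(y_c^*xy_a)y_c+r_a(x),\qquad\text{so that}\qquad\sum_a\|r_a(x)\|_2^2=\|(1-e)xe\|_\hs^2 .
\]
Apply (F4) to the elements $y_a^*y_c$ and $r_a(x)^*r_a(x)$, with $\tau(q)\le1/k$.

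Because $k\tau(q)\le1$, the polar part of the row $(y_1q,\dots,y_kq)$ extends to a row $(v_1,\dots,v_k)$ with $v_a^*v_c=\delta_{ac}q$. The inequality $|\sqrt t-1|\le|t-1|$ gives $\|v_a-y_aq\|_2\le k\varepsilon\|q\|_2$. Let $\B$ be the span of the $v_cv_a^*$. Its unit $s$ has trace $k\tau(q)$. Put $b(x)=\sum_{a,c}\tau(y_c^*xy_a)v_cv_a^*$. Then $b(x^*)=b(x)^*$ and
\[
\|xs-b(x)\|_2^2=\sum_a\Big\|xv_a-\sum_c\tau(y_c^*xy_a)v_c\Big\|_2^2\le\big(\|(1-e)xe\|_\hs^2+O(\varepsilon)\big)\tau(q),
\]
where the implied constant does not depend on $q$.

Finally, $x-(1-s)x(1-s)-b(x)$ is the orthogonal sum of $xs-b(x)$ and $sx(1-s)$, and $\|sx(1-s)\|_2\le\|x^*s-b(x^*)\|_2$. Its squared norm is therefore at most $(\|[x,e]\|_\hs^2+O(\varepsilon))\tau(q)$. Sum over the $x_i$ and take $\varepsilon$ small.
\end{proof}

The point of the following lemma is that the error grows only logarithmically in the number of elements. It is a quantitative counterpart of Okayasu's induction \cite{okayasu}, with \eqref{poincare2} in place of single generation. Quantum expanders are used to control matrix algebras by boundedly many unitaries in \cite{FJP} as well.

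\begin{lemma}\label{merge}
Suppose that $g(u)<\gamma$ for every $8$-tuple $u$ of unitaries in every corner of $\M$. Then, for any $2^r$ contractions $x_i\in\M$, there is a matrix subfactor $\F$ with $\|x_i-E_\F(x_i)\|_2\le12(r+1)\gamma^{1/4}$ for all $i$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $x_1,\dots,x_4$ be contractions in a corner. Each is the average of two unitaries of that corner, and for the resulting $8$-tuple there is a unit vector $\xi$ with $\sum_l\|[u_l,\xi]\|_\hs<8\sqrt\gamma$. Let $e_t$ be the spectral projection of $|\xi|^2$ for $(t,\infty)$. Then $\int_0^\infty\Tr(e_t)\,dt=1$, and (F3) gives
\[
\int_0^\infty\sum_i\|[x_i,e_t]\|_\hs^2\,dt\le\frac12\int_0^\infty\sum_l\|[u_l,e_t]\|_\hs^2\,dt<8\sqrt{2\gamma}.
\]
Hence Lemma \ref{local} applies in that corner with $\theta=12\sqrt\gamma$.

\emph{Step 2.} Let $x_1,\dots,x_4$ be contractions in $\M$. By Zorn's lemma there is a maximal family of full matrix algebras $\B_\alpha\subset\M$, with mutually orthogonal units $s_\alpha$, such that
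\[
\sum_i\|x_i-fx_if-E(x_i)\|_2^2\le\theta\,\tau(1-f).
\]
Here $f=1-\sum s_\alpha$, and $E$ is the orthogonal projection onto $\bigoplus L^2(\B_\alpha)$. If $f\ne0$, apply Step 1 to the elements $fx_if$. The new errors lie in $f\M f$ and the old ones are orthogonal to it, so the family can be enlarged. Thus $f=0$.

Keep finitely many $\B_\alpha$ and shrink their minimal projections slightly, so that the traces are multiples of $1/k$ with $k$ large. The resulting algebra lies in a matrix subfactor $\F$, and we can arrange that
\begin{equation}\label{four}
\sum_{i=1}^4\|x_i-E_\F(x_i)\|_2^2\le\delta^2,\qquad\delta=4\gamma^{1/4}.
\end{equation}

\emph{Step 3.} We prove the bound $3(r+1)\delta$ by induction. The case $r=0$ follows from \eqref{four}. Split $2^{r+1}$ contractions into two halves, and let $\F_1,\F_2$ be matrix subfactors for the halves. In each $\F_l$ choose a pair satisfying \eqref{poincare}, and apply \eqref{four} to these four unitaries to obtain $\F$.

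By \eqref{jones} and \eqref{poincare2}, $\xi_\F$ is within $2\delta$ of an operator that commutes with $\F_l$. For every contraction $y\in\F_l$ it follows that $\|[y,\xi_\F]\|_\hs\le4\delta$, and so $\|y-E_\F(y)\|_2\le3\delta$. Taking $y=E_{\F_l}(x_i)$ shows that the error increases by at most $3\delta$.
\end{proof}

\begin{theorem}\label{uniform}
For every $\varepsilon>0$ there is an integer $m\ge k_0$ such that every non-injective {\rm II}$_1$-factor with separable predual has a corner containing an $m$-tuple $v$ of unitaries with $\|T_v\|\le\varepsilon$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the supremum of $g(u)$ over all $8$-tuples of unitaries in all corners of $\M$. If $\gamma=0$, then $\M$ is hyperfinite by Lemma \ref{merge}, and so injective. Hence $\gamma>0$.

Choose a corner $\Q$ containing an $8$-tuple with $g(u)\ge\gamma/2$. By Lemma \ref{amplify}, $\Q$ contains a tuple $v$ with $\|T_v\|\le1/2$ and length at most $2^r$, where $r\le C'\log(16/\gamma)$ for an absolute constant $C'$. Lemma \ref{merge} applies to $\Q$ with $2\gamma$ in place of $\gamma$, and gives a matrix subfactor $\F$ for $v$. Since $g(v)\ge1$, equation \eqref{jones} shows that $\|v_i-E_\F(v_i)\|_2^2\ge1/2$ for some $i$. Therefore
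\[
2^{-1/2}\le12\big(C'\log(16/\gamma)+1\big)(2\gamma)^{1/4}.
\]
The right side tends to $0$ with $\gamma$. Hence $\gamma$ is bounded below, and the length of $v$ is bounded above, by absolute constants.

Passing to all products of $L$ entries replaces $T_v$ by $T_v^L$, and repeating the whole tuple does not change $T_v$. This gives the bound $\varepsilon$ with a length depending only on $\varepsilon$.
\end{proof}

\section{A GAP THEOREM FOR VON NEUMANN ALGEBRAS}

Theorem \ref{uniform} may be applied to an arbitrarily small corner. Thus, for any $k$, a non-injective factor has a corner $M_k(\Q)$ in which $\Q$ contains the tuple $v$. This leaves room to reduce the number of unitaries. Part (2) below adapts the iterated zig-zag product of Ben-Aroya and Ta-Shma \cite{BT}; see \cite{JMRW} for an operator-valued version.

\begin{proposition}\label{two}
Let $\M$ be a non-injective {\rm II}$_1$-factor with separable predual.
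\begin{enumerate}
\item There are unitaries $u_1,u_2\in\M$ with
\[
w(u_1,u_2)\le2-\tfrac1{240}\qquad\text{and}\qquad d(1,u_1,u_2)^2\le9-\tfrac1{120}.
\]
\item For each $\beta<1/4$ and each $n$, there are unitaries $u_1,\dots,u_n\in\M$ with $d(u_1,\dots,u_n)\le C_\beta\,n^{1-\beta}$, where $C_\beta$ depends only on $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find the unitaries in a corner. Indeed, a maximal orthogonal family of such corners then exhausts $\M$, and $w$ and $d$ of a direct sum are the suprema over the summands. Below, $M_k(\Q)$ acts on $\hil=\mathbb C^k\otimes L^2(\Q)$, and $P$ is as in \eqref{poincare2}. Norms of vectors $\xi$ are Hilbert--Schmidt norms.

(1) Take $m$ and $v_1,\dots,v_m\in\Q$ from Theorem \ref{uniform} with $\varepsilon=1/50$, in such a way that $M_{2m}(\Q)$ is a corner of $\M$. Let $k=m$ and $z={\rm diag}(v_1,\dots,v_m)$. An operator $\eta$ in the range of $P$ has the form $1\otimes\eta_0$, and so
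\[
\|[z,\eta]\|^2\ge(2-2\varepsilon)\|\eta\|^2=(1.4)^2\|\eta\|^2 .
\]
With $w_1,w_2\in M_m$ as in \eqref{poincare}, put
\[
u_1=\begin{bmatrix}0&w_1\\1&0\end{bmatrix},\qquad u_2=\begin{bmatrix}w_2&0\\0&z\end{bmatrix}.
\]
Let $U_1,U_2$ be unitaries on a Hilbert space $\mathcal K$, let $\zeta=(\zeta_1,\zeta_2)\in(\hil\otimes\mathcal K)^2$ be a unit vector, and put $\Delta=\sum_j\|(u_j\otimes U_j)\zeta-\zeta\|^2$. Regard $\zeta_l$ as a Hilbert--Schmidt operator into $\hil$, and let $\xi_l=|\zeta_l^*|$. By (F3),
\[
S^2:=\|w_1\xi_2w_1^*-\xi_1\|^2+\|\xi_1-\xi_2\|^2+\|[w_2,\xi_1]\|^2+\|[z,\xi_2]\|^2\le2\Delta .
\]
Put $\eta=P\xi_1$. Since $\|[w_1,\xi_1]\|\le\|w_1\xi_2w_1^*-\xi_1\|+\|\xi_1-\xi_2\|$, inequality \eqref{poincare2} gives $\|\xi_1-\eta\|\le2S$. Therefore
\[
1.4\|\eta\|\le\|[z,\xi_2]\|+2\|\xi_2-\xi_1\|+4S\le(4+\sqrt5)S .
\]
So $\|\eta\|\le4.5S$, $\|\xi_1\|^2\le24.25S^2$ and $\|\xi_2\|\le\|\xi_1\|+S$. It follows that $1=\|\xi_1\|^2+\|\xi_2\|^2\le60S^2$, and hence $\Delta\ge1/120$.

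With $V_j=u_j\otimes U_j$, we have
\[
{\rm Re}\langle(V_1+V_2)\zeta,\zeta\rangle=2-\Delta/2,\qquad\|(1+V_1+V_2)\zeta\|^2\le9-\Delta .
\]
Both bounds follow, because scalar phases and the unitary attached to $1$ can be absorbed into $U_1,U_2$.

(2) Fix integers $s\ge1$ and $a\ge4$, put $\varepsilon=a^{-s}$, and take $m$ from Theorem \ref{uniform}. Let $k$ be a large multiple of $m$, let $p_1,\dots,p_m\in M_k$ be orthogonal projections of trace $1/m$, and let $w_1,\dots,w_a\in M_k$ be independent Haar unitaries.

Fix $l\le s$ and indices $j_1,\dots,j_{l-1}$. For $I=(i_1,\dots,i_l)$ put
\[
c_I=p_{i_1}w_{j_1}p_{i_2}\cdots w_{j_{l-1}}p_{i_l}.
\]
By Voiculescu's theorem \cite{voiculescu}, the conjugates of ${\rm span}\{p_i\}$ by the words $w_{j_1}\cdots w_{j_t}$, $0\le t<l$, are asymptotically free. Hence $\tr(c_Ic_{I'}^*)\to\delta_{II'}m^{-l}$ in probability as $k\to\infty$. We fix $k$ and the $w_j$ so that the first bound in (F2) holds and
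\begin{equation}\label{free}
\sum_{I,I'}|\tr(c_Ic_{I'}^*)-\delta_{II'}m^{-l}|\le\varepsilon
\end{equation}
for all choices of $l$ and the $j_t$. This does not involve $\M$.

Now choose a corner $M_k(\Q)$ with $v_1,\dots,v_m\in\Q$ and $\|T_v\|\le\varepsilon$. Put $z=\sum_ip_i\otimes v_i$, and let $u$ consist of the $n=a^{s+1}$ unitaries $w_{j_0}zw_{j_1}z\cdots zw_{j_s}$. The norm of $T_u$ may be computed on the Hilbert--Schmidt operators on $\hil$. There
\[
T_u=WZW\cdots ZW,\qquad Z=\Ad z,\quad W=\frac1a\sum_j\Ad w_j=P+R,\quad\|R\|\le\frac2{\sqrt a}.
\]
For $y=zw_{j_1}z\cdots w_{j_{l-1}}z=\sum_Ic_I\otimes v_I$, where $v_I=v_{i_1}\cdots v_{i_l}$, the map $P(\Ad y)P$ sends $1\otimes\eta_0$ to $1\otimes\sum_{I,I'}\tr(c_Ic_{I'}^*)v_I\eta_0v_{I'}^*$. By \eqref{free} its norm is at most $\|T_v^l\|+\varepsilon\le2\varepsilon$. Averaging over the $j_t$ gives $\|PZW\cdots WZP\|\le2\varepsilon$ whenever $Z$ occurs between $1$ and $s$ times.

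Expand each $W$ in $T_u$ as $P+R$, and group the terms with at least two factors $P$ according to the first and last occurrence. This gives
\[
\|T_u\|\le(s+2)(2/\sqrt a)^s+2(s+1)^2\varepsilon .
\]
Haagerup's inequality $\|\sum x_j\otimes y_j\|^2\le\|\sum x_j\otimes\bar x_j\|\,\|\sum y_j\otimes\bar y_j\|$ \cite{haagerup} now yields
\[
d(u)\le n\|T_u\|^{1/2}\le C_s\,n^{1-s/(4s+4)}.
\]
Choose $s$ with $s/(4s+4)\ge\beta$. For general $n$, take the least $a\ge4$ with $a^{s+1}\ge n$ and discard some unitaries; this does not increase $d$.
\end{proof}

\begin{theorem}\label{gap}
The following statements are equivalent for a von Neumann algebra $\M$:
\begin{enumerate}
\item $\M$ is injective;
\item every pair $x_1,x_2\in\M$ with $w(x_1,x_2)<0.499$ has an Ando completion in $\M$;
\item $\|T\|_{\rm dec}\le1.0004\,\|T\|_{\rm cb}$ for every linear map $T:\ell^\infty_3\to\M$.
\end{enumerate}
If $\M$ is not injective, then for each $\beta<1/4$ and each $n$ there is a nonzero $x\in\M^n$ with $w_\M(x)\ge C_\beta^{-1}n^\beta w(x)$ and $d_\M(x)\ge C_\beta^{-1}n^\beta d(x)$.
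\end{theorem}

\begin{proof}
If $\M$ is injective, then $\nu_\M=\nu$, so (2) and (3) hold. Assume that $\M$ is not injective.

We first find a non-injective finite von Neumann subalgebra $\N\subset\M$, possibly with a different unit, that has separable predual and is the range of a completely positive contractive projection. Passing to a summand, we may assume that $\M$ is finite or properly infinite. In the second case $\M\cong\M\bar\otimes\B(L^2(\mathbb R))$. The continuous core of $\M$ is the fixed-point algebra of an action of $\mathbb R$ on this tensor product, and $\M$ is the fixed-point algebra of the dual action on the core \cite[Chapters X, XII]{takesaki}. Averaging with an invariant mean shows that the core is the range of a ucp projection and is not injective. In both cases, then, we may assume that $\M$ is semifinite. Injectivity passes to weak closures of increasing unions, so some corner of finite trace is not injective, and neither is some finitely generated von Neumann subalgebra $\N$ of that corner. This $\N$ has the stated properties.

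Write $\N=\int^\oplus\N_t$ as a direct integral of factors. By \cite[Proposition 6.5]{connes}, the set of $t$ for which $\N_t$ is a non-injective II$_1$-factor is not null. The quantities $w$ and $d$ are countable suprema of norms, since the $U_j$ may be taken from countable dense sets of unitary matrices. They are therefore Borel functions of the tuple, and on a direct integral they are essential suprema. By measurable selection, after passing to a nonzero central summand, $\N$ contains unitaries satisfying the bounds of Proposition \ref{two}.

Let $\tau$ be a tracial state on $\N$. For any $n$-tuple $u$ of unitaries in $\N$ we claim that
\[
\nu_\M(u)=\nu_\N(u)\ge n .
\]
The equality is due to the projection onto $\N$. Given a diagonal $(a_i)$ making \eqref{tri} positive, compress the matrix by a column of unitaries $y_i\in\N$ with $y_i^*u_iy_{i+1}=-1$, and apply $\tau$. This gives $\sum_i\tau(a_i)\ge2n$, which proves the claim for $w$. The same argument, applied to each $2\times2$ block, proves it for $d$.

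For the pair in Proposition \ref{two}(1), the tuple $x=(u_1/4,u_2/4)$ has $w(x)\le479/960<0.499$ and $w_\M(x)\ge1/2$, so (2) fails. Since $3(9-1/120)^{-1/2}>1.0004$, statement (3) also fails. The last assertion follows from Proposition \ref{two}(2) and $w\le d$.
\end{proof}

\section{C$^*$-ALGEBRAS WITH NO GAP}

We now show that nothing like Theorem \ref{gap} holds for C$^*$-algebras. The construction compares the metric entropy of matrices at two scales. Counting arguments with expanders go back, in this subject, to Junge and Pisier \cite{JP} and Pisier \cite{pisierqe}.

A C$^*$-algebra is \emph{QWEP} if it is a quotient of one with WEP. Among von Neumann algebras, this class is closed under commutants and direct products; see \cite[Proposition 4.1]{ozawa}.

\begin{proposition}\label{inclusion}
For every $\ell\in\mathbb N$ and $0<\eta<1$ there are von Neumann algebras $\M\subset\N$, with $\N$ QWEP, such that
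\begin{enumerate}
\item any $\ell$ contractions in $\M$ lie within $\eta$, in operator norm, of one von Neumann subalgebra $\Q\subset\M$ that is the range of a ucp projection on $\N$;
\item $\M$ is not the range of a ucp projection on $\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega_k$ be the unit ball of $M_k$, and let $G$ be a $k\times k$ matrix of independent complex Gaussians of variance $1/k$. We consider only $k\ge k_0$ so large that $\|G\|\le3$ has probability at least $1/2$. Let $\mu_k$ be the law of $G/3$ conditioned on that event.

The density of $G$ is at most $(k/\pi)^{k^2}$. In the normalised norm $\|\cdot\|_2$, a ball of radius $r$ has volume $(\pi r^2k)^{k^2}/(k^2)!$, so it contains $G$ with probability at most $(er^2)^{k^2}$. Consequently,
\begin{equation}\label{small}
\mu_k\{s:\|s-t\|_2\le r\}\le2(5r)^{2k^2}\qquad(t\in M_k).
\end{equation}
Let $\M=\prod_\omega L^\infty(\Omega_k,\mu_k;M_k)$ be the tracial ultraproduct along a free ultrafilter $\omega$.

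Put $L=(3/\eta)^\ell$. Call a sequence $\PP=(\PP_k)$ \emph{admissible} if each $\PP_k$ is a measurable partition of $\Omega_k$ into at most $L^{2k^2}$ sets. Let $\Q_\PP\subset\M$ be the ultraproduct of the algebras of $\PP_k$-measurable functions, and let $\N_\PP=\langle\M,e_\PP\rangle$ be the basic construction for $\Q_\PP\subset\M$. Define $\N=\prod_\PP\N_\PP$, the product being over all admissible $\PP$, and embed $\M$ diagonally.

Each $\N_\PP$ is the commutant of a copy of $\Q_\PP^{\rm op}$, which is a quotient of a product of matrix algebras. Hence $\N$ is QWEP. Compression by $e_\PP$ gives a ucp projection of $\N$ onto $\Q_\PP$.

The ball $\Omega_k$ has an $\eta$-net, in operator norm, with at most $(3/\eta)^{2k^2}$ points. Represent $\ell$ contractions of $\M$ by $\Omega_k$-valued functions and round their values to this net. The rounded functions are measurable for an admissible $\PP$. This proves (1).

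For (2), let $z\in\M$ be represented by the functions $s\mapsto s$, and let $w_1,w_2\in\M$ be represented by constant functions satisfying \eqref{poincare}. Put $r=1/(10L)$. We claim that, for every admissible $\PP$ and $\xi\in L^2(\N_\PP)$,
\begin{equation}\label{nocentral}
\|\xi\|\le\frac1r\|[z,\xi]\|+\Big(1+\frac2r\Big)\sqrt2\,\big(\|[w_1,\xi]\|^2+\|[w_2,\xi]\|^2\big)^{1/2}.
\end{equation}
By density we may assume that $\xi=\sum_ia_ie_\PP b_i$ is a finite sum with $a_i,b_i\in\M$. Choose bounded representing sequences, and put
\[
\xi_k(s,t)=\sum_ia_{i,k}(s)b_{i,k}(t),\qquad\lambda_k=\sum_{S\in\PP_k}\frac{\mu_k|_S\otimes\mu_k|_S}{\mu_k(S)},
\]
omitting null sets $S$. The inner product in $L^2(\N_\PP)$ is given by $\langle ae_\PP b,a'e_\PP b'\rangle=\tau(b'^*E_{\Q_\PP}(a'^*a)b)$. Hence $\|\xi\|=\lim_\omega\|\xi_k\|$, where $\|\xi_k\|$ is the norm in $L^2(\lambda_k;L^2(M_k))$. In the same way, $[w_j,\xi]$ corresponds to $[w_j,\xi_k]$, and $[z,\xi]$ corresponds to $s\xi_k(s,t)-\xi_k(s,t)t$.

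Write $\xi_k=\alpha_k1+\xi_k^\circ$ with $\alpha_k=\tr\xi_k$. By \eqref{poincare},
\[
\lim_\omega\|\xi_k^\circ\|^2\le2\big(\|[w_1,\xi]\|^2+\|[w_2,\xi]\|^2\big).
\]
By \eqref{small}, the set where $\|s-t\|_2\le r$ has $\lambda_k$-measure at most $2(5rL)^{2k^2}$, which tends to $0$. As the functions $\alpha_k$ are uniformly bounded, it follows that
\[
r\lim_\omega\|\alpha_k\|\le\lim_\omega\|\alpha_k\cdot(s-t)\|\le\|[z,\xi]\|+2\lim_\omega\|\xi_k^\circ\|.
\]
This proves \eqref{nocentral}. Its constants do not depend on $\PP$, so $L^2(\N)=\bigoplus_\PP L^2(\N_\PP)$ has no unit vectors that almost commute with $z$, $w_1$ and $w_2$.

If $\Phi:\N\to\M$ were a ucp projection, then $\tau\circ\Phi$ would be an $\M$-central state on $\N$. Write $z$ as an average of two unitaries of $\M$. Day's convexity argument gives normal states that are almost invariant, in norm, under these two unitaries and $w_1,w_2$. By the Powers--St{\o}rmer inequality their square roots are almost commuting unit vectors, a contradiction.
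\end{proof}

\begin{theorem}\label{nogap}
For all $n,p\in\mathbb N$ and $\varepsilon>0$ there is a separable unital C$^*$-algebra $\A$ without WEP such that
\[
w_{M_p(\A)}(x)\le(1+\varepsilon)\,w(x)\quad\text{and}\quad d_{M_p(\A)}(x)\le(1+\varepsilon)\,d(x)
\]
for every $x\in M_p(\A)^n$.
\end{theorem}

\begin{proof}
Assume that $\varepsilon<1$, and apply Proposition \ref{inclusion} with $\ell=np^2$ and $\eta=\varepsilon/(4np)$. In the subscripts of $\nu$ we omit $M_p$.

Let $x\in M_p(\M)^n$ with $\max_j\|x_j\|=1$. There are a subalgebra $\Q$ as in the proposition and $y\in M_p(\Q)^n$ with $\|x_j-y_j\|\le p\eta$. The projection onto $\Q$ gives $\nu_\M(y)\le\nu_\Q(y)\le\nu_\N(y)$. By \eqref{trivial},
\begin{equation}\label{compare}
\nu_\M(x)\le\nu_\N(x)+2np\eta\le(1+\varepsilon)\nu_\N(x).
\end{equation}

Choose a unital C$^*$-algebra $\B$ with WEP and a surjective homomorphism $q:\B\to\N$, with kernel $\I$. Let $\A=q^{-1}(\M)$. Then $\A^{**}=\I^{**}\oplus\M^{**}$ and $\B^{**}=\I^{**}\oplus\N^{**}$. Lemma \ref{bidual} and \eqref{compare} give $\nu_\A\le(1+\varepsilon)\nu_\B=(1+\varepsilon)\nu$ on $M_p(\A)^n$.

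Suppose that $\A$ had WEP. Then $q|_\A$ would extend to a ucp map $\B\to\M$. This map vanishes on $\I\subset\A$, so it would induce a ucp projection of $\N$ onto $\M$, contrary to Proposition \ref{inclusion}(2).

It remains to pass to a separable subalgebra. By \cite[Theorem 6.1]{FKP}, some pair of matrices over $\A$ has $w<1/2$ and no Ando completion over $\A$. Every subalgebra containing the entries of this pair fails to have WEP. Start with the unital C$^*$-algebra generated by those entries. Adjoin the entries of matrices approaching the infima that define $w_\A$ and $d_\A$, for a countable dense set of $n$-tuples of $p\times p$ matrices, and repeat countably often. The closure $\A_0$ of the union is separable, and $\nu_{\A_0}=\nu_\A$ on $M_p(\A_0)^n$.
\end{proof}

\section{THE SIZE OF THE GAP}\label{s:size}

The following bound limits any improvement of Theorem \ref{gap}.

\begin{proposition}
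For every C$^*$-algebra $\A$ and every $x\in\A^n$,
\[
w_\A(x)\le\frac n{\sqrt{2n-1}}\,w(x).
\]
\end{proposition}

\begin{proof}
By \cite[Theorem 2.1(1), Proposition 3.2 and Lemma 4.1]{FKP}, $w_\A(x)$ is at most the numerical radius of $\sum_jx_j\otimes g_j$ in $\A\otimes_{\max}{\rm C}^*(\mathbb F_n)$, where the $g_j$ are the free generators. Let $\pi$ be a representation of $\A$, and let $U_j\in\pi(\A)'$ be unitaries.

By Fell's absorption principle, $\sum_j\pi(x_j)U_j\otimes\lambda(g_j)$ is unitarily equivalent to $\sum_j\pi(x_j)\otimes\lambda(g_j)$, so its numerical radius is at most $w(x)$. By Kesten's theorem \cite{kesten}, there are radial unit vectors $\zeta\in\ell^2(\mathbb F_n)$ for which the common value of the $\langle\lambda(g_j)\zeta,\zeta\rangle$ approaches $\sqrt{2n-1}/n$. Testing on the vectors $\xi\otimes\zeta$ gives the result.
\end{proof}

In particular, every pair with $w(x_1,x_2)<\sqrt3/4$ has an Ando completion in every C$^*$-algebra that contains it. So the number $0.499$ in Theorem \ref{gap} cannot be replaced by $\sqrt3/4$, and the exponent $1/4$ cannot be replaced by anything larger than $1/2$. We have not been able to decide whether every threshold above $\sqrt3/4$ forces injectivity.

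\begin{thebibliography}{99}

\bibitem{AO} \textsc{C.A. Akemann, P.A. Ostrand}, Computing norms in group C$^*$-algebras, \textit{Amer. J. Math.} \textbf{98} (1976), 1015--1047.

\bibitem{ando} \textsc{T. Ando}, Structure of operators with numerical radius one, \textit{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 11--15.

\bibitem{AY} \textsc{H. Araki, S. Yamagami}, An inequality for Hilbert--Schmidt norm, \textit{Comm. Math. Phys.} \textbf{81} (1981), 89--96.

\bibitem{BT} \textsc{A. Ben-Aroya, A. Ta-Shma}, A combinatorial construction of almost-Ramanujan graphs using the zig-zag product, \textit{SIAM J. Comput.} \textbf{40} (2011), 267--290.

\bibitem{BC} \textsc{C. Bordenave, B. Collins}, Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations, \textit{Invent. Math.} \textbf{237} (2024), 221--273.

\bibitem{connes} \textsc{A. Connes}, Classification of injective factors, \textit{Ann. of Math.} \textbf{104} (1976), 73--115.

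\bibitem{FJP} \textsc{I. Farah, D. Jekel, J. Pi}, Quantum expanders and quantifier reduction for tracial von Neumann algebras, arXiv:2310.06197.

\bibitem{FKP} \textsc{D. Farenick, A.S. Kavruk, V.I. Paulsen}, C$^*$-algebras with the weak expectation property and a multivariable analogue of Ando's theorem on the numerical radius, arXiv:1107.0418.

\bibitem{haagerup} \textsc{U. Haagerup}, Injectivity and decomposition of completely bounded maps, Lecture Notes in Math., vol.~1132, Springer, Berlin, 1985, 170--222.

\bibitem{hastings} \textsc{M.B. Hastings}, Random unitaries give quantum expanders, \textit{Phys. Rev. A} \textbf{76} (2007), 032315.

\bibitem{HLW} \textsc{S. Hoory, N. Linial, A. Wigderson}, Expander graphs and their applications, \textit{Bull. Amer. Math. Soc.} \textbf{43} (2006), 439--561.

\bibitem{JMRW} \textsc{F.G. Jeronimo, T. Mittal, S. Roy, A. Wigderson}, Almost Ramanujan expanders from arbitrary expanders via operator amplification, \textit{Proceedings of FOCS 2022}.

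\bibitem{mip} \textsc{Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen}, MIP$^*$=RE, arXiv:2001.04383.

\bibitem{JLM} \textsc{M. Junge, C. Le Merdy}, Factorization through matrix spaces for finite rank operators between C$^*$-algebras, \textit{Duke Math. J.} \textbf{100} (1999), 299--319.

\bibitem{JP} \textsc{M. Junge, G. Pisier}, Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$, \textit{Geom. Funct. Anal.} \textbf{5} (1995), 329--363.

\bibitem{kavruk} \textsc{A.S. Kavruk}, The weak expectation property and Riesz interpolation, arXiv:1201.5414.

\bibitem{kesten} \textsc{H. Kesten}, Symmetric random walks on groups, \textit{Trans. Amer. Math. Soc.} \textbf{92} (1959), 336--354.

\bibitem{kirchberg} \textsc{E. Kirchberg}, On nonsemisplit extensions, tensor products and exactness of group C$^*$-algebras, \textit{Invent. Math.} \textbf{112} (1993), 449--489.

\bibitem{okayasu} \textsc{R. Okayasu}, A solution to Haagerup's problem on decomposable maps, arXiv:2610.41746.

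\bibitem{openai} \textsc{OpenAI}, Relative generation and the generator problem for finite factors, \textit{preprint}, September 2026 (github.com/openai/math).

\bibitem{ozawa} \textsc{N. Ozawa}, About the QWEP conjecture, \textit{Internat. J. Math.} \textbf{15} (2004), 501--530.

\bibitem{pisierqe} \textsc{G. Pisier}, Quantum expanders and geometry of operator spaces, \textit{J. Eur. Math. Soc.} \textbf{16} (2014), 1183--1219.

\bibitem{pisierbook} \textsc{G. Pisier}, \textit{Tensor Products of C$^*$-Algebras and Operator Spaces}, London Math. Soc. Student Texts, vol.~96, Cambridge University Press, Cambridge, 2020.

\bibitem{popa86} \textsc{S. Popa}, A short proof of ``injectivity implies hyperfiniteness'' for finite von Neumann algebras, \textit{J. Operator Theory} \textbf{16} (1986), 261--272.

\bibitem{popa94} \textsc{S. Popa}, Classification of amenable subfactors of type II, \textit{Acta Math.} \textbf{172} (1994), 163--255.

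\bibitem{RV} \textsc{E. Rozenman, S. Vadhan}, Derandomized squaring of graphs, Lecture Notes in Comput. Sci., vol.~3624, Springer, Berlin, 2005, 436--447.

\bibitem{takesaki} \textsc{M. Takesaki}, \textit{Theory of Operator Algebras II}, Springer, Berlin, 2003.

\bibitem{voiculescu} \textsc{D. Voiculescu}, Limit laws for random matrices and free products, \textit{Invent. Math.} \textbf{104} (1991), 201--220.

\bibitem{willig} \textsc{P. Willig}, Generators and direct integral decompositions of W$^*$-algebras, \textit{T\^ohoku Math. J.} \textbf{26} (1974), 35--37.

\end{thebibliography}
\end{document}
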